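\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\KL}{KL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Sharp reverse transportation inequalities and Wasserstein contraction for Langevin dynamics without global dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For Langevin dynamics that are dissipative only at large distances, we bound the R\'enyi divergence between the laws started from two points. The bound is dimension-free, quadratic in the initial distance, linear in the R\'enyi order, and exponentially decaying in time. This answers a question of Lu and Wang. It follows from a comparison with a one-dimensional diffusion, which for every concave dissipativity profile determines the best constant within a factor $\pi/2$, at all times and all orders. We deduce dimension-free exponential contraction in the Wasserstein-$p$ distance for every $p\in[1,\infty]$.
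\end{abstract}

\section{Introduction}

Let $P_t$ be the Markov semigroup of the diffusion
\begin{equation}\label{eq:sde}
 dX_t=b(X_t)\,dt+\sqrt2\,dB_t
\end{equation}
in $\R^d$, and write $\delta_xP_t=P_t(x,\cdot)$ for the law of $X_t$ given $X_0=x$. The main example is overdamped Langevin dynamics, $b=-\nabla U$, with a non-convex potential $U$. Suppose that $b$ is one-sided $L$-Lipschitz, and $m$-dissipative between points more than $R$ apart (Assumption \ref{ass:far}). We prove the reverse transportation inequality
\begin{equation}\label{eq:intro}
 \cR_q(\delta_xP_T\,\|\,\delta_yP_T)\le q\Big(2L+\frac1{4T}\Big)e^{-2\lambda T}|x-y|^2,\qquad \forall\,T>0,\ q>0,
\end{equation}
with an explicit rate $\lambda\ge\frac m3e^{-LR^2/8}$. Here, for $\mu\ll\mu'$,
\[
 \cR_q(\mu\,\|\,\mu')=\frac1{q-1}\log\int\Big(\frac{d\mu}{d\mu'}\Big)^q d\mu'\quad(q\ne1),\qquad
 \cR_1(\mu\,\|\,\mu')=\KL(\mu\,\|\,\mu')=\int\log\frac{d\mu}{d\mu'}\,d\mu
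\]
are the R\'enyi and Kullback--Leibler (KL) divergences.

The proof studies $w=\Phi^{-1}(P_tf)$, where $0<f<1$ and $\Phi$ is the standard normal distribution function. This function solves the backward equation of \eqref{eq:sde} with the extra term $-w|\nabla w|^2$. Where $w(x)-w(y)$ touches a function of $|x-y|$ from below, the gradients at $x$ and $y$ agree, and the extra term has a favorable sign. It follows that the two laws are at least as hard to distinguish as two shifted Gaussians whose total variation distance is the classical reflection coupling bound.

The form of \eqref{eq:intro} matters in applications. The quadratic dependence gives an entropy-cost inequality with cost $W_2^2$. The linear dependence on $q$ gives Harnack inequalities of the same form as under positive curvature.

\paragraph{Literature review.}
Under a one-sided Lipschitz condition, bounds of the form $C(T)q|x-y|^2$ are dual to Wang's Harnack inequality \cite{Wang97}; see \cite{ATW,AC} for coupling proofs. Their constant tends to zero exponentially only for globally dissipative drifts. The closest work to ours is that of Lu and Wang \cite{LW}. For gradient drifts satisfying Assumption \ref{ass:far}, they proved
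\begin{equation}\label{eq:LW}
 \KL(\delta_xP_T\,\|\,\delta_yP_T)\le\frac{2C_1^3\nu}{e^{2\nu T}-1}|x-y|\big(|x-y|\vee(R+1)\big),\qquad
 C_1=e^{(L+m)R^2/4},\quad \nu=\frac m{2C_1}.
\end{equation}
They also proved a R\'enyi bound that is linear in $|x-y|$ near the diagonal and whose long-time prefactor is exponential in $q^2$. They asked whether the dependence on $|x-y|$ can be made quadratic. The KL bound of Habring and Nagler \cite{HN} for underdamped dynamics has the same dependence on the distance as \eqref{eq:LW}.

Lu and Wang related their question to the open problem of contraction in $W_p$ for $p>1$. Reflection coupling \cite{LR} gives contraction in $W_1$ \cite{Eberle}, but only a bound of order $|x-y|^{1/p}$ in $W_p$ for nearby points \cite{LuoWang}. Contraction for $p>1$ is known under further hypotheses, such as ultracontractivity \cite{Wang20}, high diffusivity \cite{Mon23}, or negativity of a Feynman--Kac eigenvalue \cite{Mon26}. The last paper suggests that $W_2$ contraction might fail at low temperature.

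Our tools come from several sources. Under a curvature lower bound, the Lipschitz estimate for $\Phi^{-1}(P_tf)$ is due to Bakry and Ledoux \cite{BL}, and it was used as an isoperimetric Harnack inequality in \cite{BGL}. In statistics, a comparison of this type is called Gaussian differential privacy \cite{DRS}. Borell \cite{Borell} applied a maximum principle to $\Phi^{-1}$ of heat flows to prove Ehrhard's inequality. Two-point comparison with a one-dimensional model is the method of \cite{CW,AnCl} for spectral gaps, and related arguments treat Hamilton--Jacobi equations in \cite{PP,Conforti}. The new step here is to apply this comparison to $\Phi^{-1}(P_tf)$.

\paragraph{Main contributions.}
\begin{itemize}
\item We prove a Gaussian comparison for the transition laws under a general dissipativity profile (Theorem \ref{thm:gauss}), and deduce \eqref{eq:intro} (Theorem \ref{thm:renyi}). The drift need not be continuous or a gradient. The general result does not need a one-sided Lipschitz condition either.
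\item For every concave profile, the comparison is attained, the R\'enyi constant is optimal within a factor $\pi/2$, and the exponential rate is exact. Under Assumption \ref{ass:far}, the explicit rate $\lambda$ is optimal within a factor $16L/m$ (Theorem \ref{thm:sharp}).
\item Under Assumption \ref{ass:far} alone, $P_T$ contracts $W_p$ at rate $\lambda$ for every $p\in[1,\infty]$, with a prefactor independent of $p$ and $d$ (Theorem \ref{thm:wass}).
\end{itemize}

\paragraph{Organization of the paper.}
Section \ref{sec:setup} sets up the coupling operators, the one-dimensional dynamics and a Lyapunov function. Section \ref{sec:main} proves the reverse transportation inequalities, their sharpness and the dual Harnack inequalities. Section \ref{sec:wass} treats Wasserstein contraction, and Section \ref{sec:end} lists what remains open. The passage from Gaussian comparison to R\'enyi divergence is in the Appendix.

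\section{Construction of the comparison dynamics and Lyapunov function}\label{sec:setup}

\subsection{Basic assumptions}

The drift $b:\R^d\to\R^d$ is always Borel measurable and locally bounded. For $b=-\nabla U$, the first assumption is that of \cite{LW}.

\begin{assumption}\label{ass:far}
There are $R>0$ and $L\ge m>0$ such that, for all $x,y\in\R^d$,
\[
 (x-y)\cdot(b(x)-b(y))\le\kappa_R(|x-y|)\,|x-y|,\qquad
 \kappa_R(r):=\begin{cases}Lr,&r\le R,\\-mr,&r>R.\end{cases}
\]
\end{assumption}

The comparison theorem needs only a weaker condition. By a \emph{profile} we mean a locally Lipschitz function $\kappa:[0,\infty)\to\R$ that is bounded above by an affine function.

\begin{assumption}\label{ass:profile}
There is a profile $\kappa$ such that $(x-y)\cdot(b(x)-b(y))\le\kappa(|x-y|)\,|x-y|$ for all $x,y\in\R^d$.
\end{assumption}

Let $\cA=\Delta+b\cdot\nabla$ and $\chi(x)=\log(1+|x|^2)$. Taking $y=0$ in Assumption \ref{ass:profile} shows that
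\begin{equation}\label{eq:chi}
 |\nabla\chi|\le1,\qquad \cA\chi\le C_\chi,
\end{equation}
where $C_\chi$ depends only on $d$, $\kappa$ and an upper bound for $|b(0)|$. This constant will not appear in the results. By Girsanov's theorem, localization and \eqref{eq:chi}, equation \eqref{eq:sde} has a non-explosive weak solution, unique in law, and $X_t$ has a density for $t>0$. If $b$ is smooth and $f$ is bounded and continuous, then $P_tf(x)$ is continuous on $[0,\infty)\times\R^d$ and is a smooth solution of $\partial_tu=\cA u$ for $t>0$.

We write $\varphi=\Phi'$, and set $\Phi^{-1}(0)=-\infty$ and $\Phi^{-1}(1)=\infty$.

\subsection{Coupling operators and auxiliary one-dimensional dynamics}

For $x\ne y$, put $r=|x-y|$ and $\be=(x-y)/r$. For $\sigma\in[0,1]$, define
\[
 \cA_\sigma=\cA_x+\cA_y+2\sum_{i,j}(\delta_{ij}-2\sigma\be_i\be_j)\,\partial_{x_i}\partial_{y_j},
\]
where $\cA_x$ and $\cA_y$ denote $\cA$ acting on $x$ and on $y$. The values $\sigma=0$ and $\sigma=1$ correspond to synchronous and reflection coupling. The matrix of second-order coefficients is positive semidefinite, so $\cA_\sigma F\le0$ at a local maximum of a $C^2$ function $F$. For $C^2$ functions $h$ and $G$, direct differentiation gives
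\begin{equation}\label{eq:product}
 \cA_\sigma[h(r)G(x)]=\big(4\sigma h''+h'\,\be\cdot(b(x)-b(y))\big)G(x)+h\,\cA G(x)+4\sigma h'\,\be\cdot\nabla G(x).
\end{equation}

Given a profile $\kappa$ and a one-dimensional Brownian motion $W$, consider
\[
 d\rho_t=\kappa(\rho_t)\,dt+2\sqrt2\,dW_t,\qquad \rho_0=r\ge0,
\]
up to its hitting time $\tau$ of $0$. This is the usual upper bound for the distance in a reflection coupling. For $t>0$, set
\begin{equation}\label{eq:defs}
 S(t,r)=\mathbb P_r(\tau>t),\qquad \theta(t)=\partial_rS(t,0),\qquad
 \omega(t,r)=2\Phi^{-1}\Big(\frac{1+S(t,r)}2\Big).
\end{equation}
We use the following standard facts, where primes denote $r$-derivatives. The function $S$ is $C^{1,2}$ on $(0,\infty)\times[0,\infty)$ and solves $\partial_tS=4S''+\kappa S'$ with $S(t,0)=0$. It takes values in $[0,1)$, and $S(t,r)\to1$ as $t\to0$ for $r>0$. By one-dimensional comparison, it is nondecreasing in $r$ and in $\kappa$.

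For any two functions related by $S=2\Phi(\omega/2)-1$, one has
\begin{equation}\label{eq:change}
 \partial_tS-4S''-\kappa S'=\varphi(\omega/2)\big(\partial_t\omega-4\omega''-\kappa\omega'+\omega(\omega')^2\big).
\end{equation}
Hence the function $\omega$ in \eqref{eq:defs} satisfies
\begin{equation}\label{eq:omega}
 \partial_t\omega=4\omega''+\kappa\omega'-\omega(\omega')^2,\qquad \omega'\ge0,\qquad
 \omega(t,0)=0,\qquad \omega'(t,0)=\sqrt{2\pi}\,\theta(t).
\end{equation}
For a linear profile, a time change and the reflection principle give
\begin{equation}\label{eq:linear}
 \kappa(r)=cr\quad\Longrightarrow\quad \omega(t,r)=\sqrt{2\pi}\,\theta(t)\,r,\qquad 2\pi\theta(t)^2=\frac c{1-e^{-2ct}}.
\end{equation}

\subsection{Choice of Lyapunov function}

Given $L,m,R$ as in Assumption \ref{ass:far}, define
\begin{equation}\label{eq:constants}
\begin{gathered}
 M=\Big(1+\min\Big\{2,\frac{mR^2}4\Big\}\Big)e^{LR^2/8},\qquad
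 \lambda=\frac mM\max\Big\{1,R\sqrt{\frac L{2\pi}}\Big\},\\
 \alpha(T)^2=\min\Big\{\Big(4L+\frac1{2T}\Big)e^{-2\lambda T},\ \frac{M^2\lambda}{e^{2\lambda T}-1}\Big\}.
\end{gathered}
\end{equation}
Since $ze^{-z^2/8}\le\sqrt{2\pi}$ for all $z$, we have $\lambda\le m\le L$.

Let $h$ be the $C^1$ function with $h(0)=0$, $h'=1$ on $[R,\infty)$, and
\[
 h'(r)=e^{-Lr^2/8}\Big(e^{LR^2/8}+\frac{mR}4\int_r^Re^{Ls^2/8}\,ds\Big),\qquad 0\le r\le R.
\]
It solves $4h''+\kappa_Rh'=-m\max\{r,R\}$ for $r\ne R$. Because $m\le L$ and
\[
 \int_0^Re^{Ls^2/8}\,ds\le\int_0^Re^{LRs/8}\,ds\le e^{LR^2/8}\min\Big\{R,\frac8{LR}\Big\},
\]
we have $1\le h'(r)\le Me^{-Lr^2/8}$ on $[0,R]$. Thus $R\le h(R)\le M\min\{R,\sqrt{2\pi/L}\}=mR/\lambda$. It follows that $h(r)\le\frac{h(R)}R\max\{r,R\}\le\frac m\lambda\max\{r,R\}$ for all $r$. In summary,
\begin{equation}\label{eq:lyap}
 4h''+\kappa_Rh'\le-\lambda h\quad(r\ne R),\qquad 1\le h'\le M.
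\end{equation}

\subsection{Some useful lemmas}

The first lemma reduces our estimates to smooth drifts.

\begin{lemma}\label{lem:smooth}
Let $b$ satisfy Assumption \ref{ass:far} or \ref{ass:profile}, and let $b_n$ be its standard mollifications, with semigroups $P^n_t$. Then $b_n$ satisfies the same assumption with the same data, and $\delta_xP^n_T\to\delta_xP_T$ in total variation for all $x$ and $T$.
\end{lemma}

\begin{proof}
Both assumptions are preserved by translating and averaging $b$. The $b_n$ are locally bounded uniformly in $n$ and converge to $b$ almost everywhere. Let $\tau_N$ be the exit time from the ball of radius $N$. By \eqref{eq:chi}, the probability of $\{\tau_N\le T\}$ tends to zero as $N\to\infty$, uniformly over the drifts $b$ and $b_n$. For fixed $N$, the KL divergence between the two path laws stopped at $T\wedge\tau_N$ is
\[
 \frac14\,\mathbb E\int_0^{T\wedge\tau_N}|b-b_n|^2(X_t)\,dt.
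\]
This tends to zero by dominated convergence, since $X_t$ has a density. Pinsker's inequality completes the proof.
\end{proof}

Next we find the decay rate of $\theta$. Put $V(r)=\frac14\int_0^r\kappa$ and
\begin{equation}\label{eq:rayleigh}
 \lambda_\kappa=\inf_{0\ne\zeta\in C_c^\infty(0,\infty)}\frac{4\int_0^\infty(\zeta')^2e^V\,dr}{\int_0^\infty\zeta^2e^V\,dr}.
\end{equation}

\begin{lemma}\label{lem:spectral}
If $\int_0^\infty e^V\,dr<\infty$, then $t\mapsto e^{\lambda_\kappa t}\theta(t)$ is nonincreasing. If also $\lambda_\kappa>0$, then $t^{-1}\log\theta(t)\to-\lambda_\kappa$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $\cH$ be the Friedrichs extension of $\zeta\mapsto-4e^{-V}(e^V\zeta')'$ from $C_c^\infty(0,\infty)$ in $L^2(e^Vdr)$. The bottom of its spectrum is $\lambda_\kappa$, and $e^{-t\cH}$ is the semigroup of $\rho$ killed at $0$. The constant $1$ is in $L^2(e^Vdr)$, and $S(t,\cdot)=e^{-t\cH}1$. Therefore
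\[
 \langle1,\cH e^{-t\cH}1\rangle=4\theta(t)-4\lim_{r\to\infty}e^{V(r)}S'(t,r),
\]
where the limit exists because the integral on the left converges. The limit is zero, since $S$ is bounded and $\int_0^\infty e^{-V}dr=\infty$ by Cauchy--Schwarz. If $\mathsf n$ denotes the spectral measure of $1$, then
\[
 4\theta(t)=\int_{[\lambda_\kappa,\infty)}se^{-st}\,\mathsf n(ds).
\]
This proves the first claim. For the second, let $\zeta$ be a test function with $|\zeta|\le1$. Positivity of the semigroup and Jensen's inequality give
\[
 \int e^{-st}\,\mathsf n(ds)=\langle1,e^{-t\cH}1\rangle\ge\langle\zeta,e^{-t\cH}\zeta\rangle\ge\|\zeta\|^2\exp\big(-t\langle\zeta,\cH\zeta\rangle/\|\zeta\|^2\big).
\]
So the bottom of the support of $\mathsf n$ is $\lambda_\kappa$, and the second claim follows.
\end{proof}

\begin{proposition}\label{prop:theta}
If $\kappa$ is a profile with $\kappa\le\kappa_R$, then $\lambda_\kappa\ge\lambda$, and $\sqrt{2\pi}\,\theta(T)\le\alpha(T)$ for all $T>0$.
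\end{proposition}

\begin{proof}
Here $\int e^Vdr<\infty$, and \eqref{eq:lyap} holds with $\kappa$ in place of $\kappa_R$. For a test function $\zeta$,
\[
 \lambda\int\zeta^2e^V\le-4\int(e^Vh')'\frac{\zeta^2}h
 =4\int\Big(2\zeta'\frac{\zeta h'}h-\frac{\zeta^2(h')^2}{h^2}\Big)e^V\le4\int(\zeta')^2e^V.
\]
Thus $\lambda_\kappa\ge\lambda$.

Let $0<s\le T$ and $v=2Ls$. We use Lemma \ref{lem:spectral}, comparison with \eqref{eq:linear} for $c=L$, and $\lambda\le L$ to get
\[
 2\pi\theta(T)^2\le\frac{Le^{-2\lambda(T-s)}}{1-e^{-2Ls}}\le L\Big(e^v+1+\frac1{e^v-1}\Big)e^{-2\lambda T}.
\]
The choice $v=\min\{2LT,\log2\}$ gives the first bound in \eqref{eq:constants}.

For the second bound, let $k(t)=(\lambda/(e^{2\lambda t}-1))^{1/2}$, so that $\dot k=-\lambda k-k^3$. Put $\bar S(t,r)=2\Phi(k(t)h(r)/2)-1$. By \eqref{eq:change} and \eqref{eq:lyap}, $\partial_t\bar S\ge4\bar S''+\kappa\bar S'$ for $r\ne R$. It\^o's formula applies because $h'$ is Lipschitz. It shows that $\bar S(T-t,\rho_{t\wedge\tau})$ is a nonnegative supermartingale on $[0,T)$. This process tends to $1$ on $\{\tau>T\}$ as $t\uparrow T$, so $S(T,r)\le\bar S(T,r)$. Dividing by $r$ and letting $r\to0$ gives $\sqrt{2\pi}\,\theta(T)\le k(T)h'(0)\le Mk(T)$.
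\end{proof}

\section{Reverse transportation inequalities}\label{sec:main}

\subsection{Gaussian comparison of the transition laws}

\begin{theorem}\label{thm:gauss}
Let $T>0$ and $x,y\in\R^d$. Under Assumption \ref{ass:profile}, every Borel function $f:\R^d\to[0,1]$ satisfies
\begin{equation}\label{eq:gauss}
 \Phi^{-1}(P_Tf(x))\le\Phi^{-1}(P_Tf(y))+a,
\end{equation}
both with $a=\omega(T,|x-y|)$ and with $a=\sqrt{2\pi}\,\theta(T)|x-y|$. Under Assumption \ref{ass:far}, it holds with $a=\alpha(T)|x-y|$.
\end{theorem}

\begin{remark}
Reflection coupling bounds $P_Tf(x)-P_Tf(y)$ by $S(T,|x-y|)$. This number is exactly the total variation distance between $N(0,1)$ and $N(\omega(T,|x-y|),1)$. So \eqref{eq:gauss} contains that bound, and it also controls events of arbitrarily small probability. For a linear profile, it is the estimate of \cite{BL,BGL}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
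We start with $a=\omega(T,|x-y|)$. In the form $P_Tf(x)\le\Phi(\Phi^{-1}(P_Tf(y))+a)$, the inequality is preserved under limits of the two numbers $P_Tf(x)$ and $P_Tf(y)$. By Lemma \ref{lem:smooth} and approximation in $L^1(\delta_xP_T+\delta_yP_T)$, we may assume that $b$ is smooth and that $f$ is continuous with values in a compact subset of $(0,1)$. Then $w=\Phi^{-1}(P_tf)$ is continuous, $|w|\le N$ for some $N$, and
\begin{equation}\label{eq:w}
 (\partial_t-\cA)w=-w|\nabla w|^2,\qquad t>0.
\end{equation}

For $\eps,\delta>0$, define on $(0,T]\times\R^{2d}$
\[
 F(t,x,y)=w(t,x)-w(t,y)-\omega(t,|x-y|)-\eps(1+t)-\delta(\chi(x)+\chi(y)).
\]
We claim that $F\le0$ if $\delta$ is small enough in terms of $\eps$, $N$ and $C_\chi$. Suppose that $F$ is positive somewhere. On the set $\{F\ge0\}$, the points $x,y$ are bounded. They also satisfy $w(t,x)-w(t,y)\ge\eps$, so $|x-y|\ge r_0>0$ by uniform continuity of $w$ on compact sets. Since $\omega(t,r_0)\to\infty$ as $t\to0$, the time $t$ is bounded away from $0$ on this set. Hence $F$ attains a positive maximum at a point with $t>0$ and $x\ne y$.

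At this point $(\partial_t-\cA_1)F\ge0$. With $p=\omega'(t,r)\ge0$, the first-order conditions are
\[
 \nabla w(t,x)=p\,\be+\delta\nabla\chi(x),\qquad \nabla w(t,y)=p\,\be-\delta\nabla\chi(y).
\]
Both squared gradients therefore differ from $p^2$ by at most $2\delta p+\delta^2$. By \eqref{eq:product} with $G=1$, Assumption \ref{ass:profile} and \eqref{eq:omega},
\[
 (\partial_t-\cA_1)\,\omega(t,|x-y|)\ge\partial_t\omega-4\omega''-\kappa p=-\omega p^2.
\]
We combine this with \eqref{eq:w} and \eqref{eq:chi}, and then use $w(t,x)-w(t,y)-\omega\ge\eps$:
\begin{align*}
 0\le(\partial_t-\cA_1)F
 &\le-\big(w(t,x)-w(t,y)-\omega\big)p^2+2N(2\delta p+\delta^2)+2C_\chi\delta-\eps\\
 &\le-\eps p^2+4N\delta p+2N\delta^2+2C_\chi\delta-\eps\\
 &\le\frac{4N^2\delta^2}\eps+2N\delta^2+2C_\chi\delta-\eps.
\end{align*}
This is impossible for small $\delta$, which proves the claim. Letting $\delta\to0$ and then $\eps\to0$ gives \eqref{eq:gauss} with $a=\omega(T,|x-y|)$.

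Next, split the segment from $x$ to $y$ into $n$ equal pieces. This gives \eqref{eq:gauss} with $a=n\,\omega(T,|x-y|/n)$, which tends to $\sqrt{2\pi}\,\theta(T)|x-y|$ by \eqref{eq:omega}.

Finally, under Assumption \ref{ass:far}, take $R'>R$ and a profile $\kappa$ with $\kappa_R\le\kappa\le\kappa_{R'}$. Apply Proposition \ref{prop:theta} with $R'$ and let $R'\downarrow R$. The constants \eqref{eq:constants} are continuous in $R$, so we obtain $a=\alpha(T)|x-y|$.
\end{proof}

\subsection{Reverse transportation inequality under KL and R\'enyi divergence}

\begin{theorem}\label{thm:renyi}
Let $q>0$, $T>0$ and $x,y\in\R^d$. Under Assumption \ref{ass:profile},
\begin{equation}\label{eq:renyi-profile}
 \cR_q(\delta_xP_T\,\|\,\delta_yP_T)\le\min\Big\{\frac q2\,\omega(T,|x-y|)^2,\ \pi q\,\theta(T)^2|x-y|^2\Big\}.
\end{equation}
Under Assumption \ref{ass:far}, with $M$ and $\lambda$ as in \eqref{eq:constants},
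\begin{equation}\label{eq:renyi-far}
 \cR_q(\delta_xP_T\,\|\,\delta_yP_T)\le q\min\Big\{\Big(2L+\frac1{4T}\Big)e^{-2\lambda T},\ \frac{M^2\lambda}{2(e^{2\lambda T}-1)}\Big\}|x-y|^2.
\end{equation}
In this case also $\KL(\mu P_T\,\|\,\mu'P_T)\le\frac12\alpha(T)^2W_2(\mu,\mu')^2$ for all probability measures $\mu,\mu'$.
\end{theorem}

\begin{remark}[Comparison with earlier bounds]
In the notation of \eqref{eq:LW}, $M\le C_1e^{-LR^2/8}$ and $\lambda\ge2\nu e^{LR^2/8}$. Since $s\mapsto s/(e^{2sT}-1)$ is decreasing, \eqref{eq:renyi-far} with $q=1$ improves on \eqref{eq:LW} for all values of the parameters. The decay rate is larger by a factor of at least $2e^{LR^2/8}$, and the first bound in \eqref{eq:renyi-far} has no prefactor exponential in $R^2$. As $R\to0$, the second bound becomes $\frac{qm}{2(e^{2mT}-1)}|x-y|^2$, the optimal bound for $m$-strongly convex potentials \cite{AC}.
\end{remark}

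\begin{proof}[Proof of Theorem \ref{thm:renyi}]
By Lemma \ref{lem:blackwell} in the Appendix, \eqref{eq:gauss} implies $\cR_q(\delta_xP_T\,\|\,\delta_yP_T)\le qa^2/2$. The three values of $a$ in Theorem \ref{thm:gauss} give \eqref{eq:renyi-profile} and \eqref{eq:renyi-far}. For the last claim, integrate against a coupling of $\mu$ and $\mu'$ and use the joint convexity of the KL divergence.
\end{proof}

\subsection{Sharpness}

For a profile $\kappa$, let $C_q(\kappa,T)$ be the supremum of $\cR_q(\delta_xP_T\,\|\,\delta_yP_T)/|x-y|^2$ over all dimensions, all drifts satisfying Assumption \ref{ass:profile} with this $\kappa$, and all $x\ne y$.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Let $\kappa$ be a concave profile with $\kappa(0)\ge0$. There are a one-dimensional gradient drift satisfying Assumption \ref{ass:profile} and a function $f$ for which \eqref{eq:gauss} is an equality with $x=-y=r/2$ and $a=\omega(T,r)$, for all $T,r>0$. Moreover,
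\begin{equation}\label{eq:twosided}
 2q\,\theta(T)^2\le C_q(\kappa,T)\le\pi q\,\theta(T)^2,\qquad\forall\,q>0,\ T>0.
\end{equation}
If $\int_0^\infty e^Vdr<\infty$ and $\lambda_\kappa>0$, then $T^{-1}\log C_q(\kappa,T)\to-2\lambda_\kappa$ as $T\to\infty$.
\item Fix $L,m,R$ and $q$. Suppose that $\cR_q(\delta_xP_T\,\|\,\delta_yP_T)\le Ce^{-2\lambda'T}|x-y|^2$ for all $T\ge1$, all $x,y$, and all one-dimensional $C^1$ potentials satisfying Assumption \ref{ass:far}. Then $\lambda'\le16(L/m)\lambda$.
\end{enumerate}
\end{theorem}

\begin{remark}[Examples]
For linear profiles the upper bound in \eqref{eq:twosided} is attained by a linear drift, so the constant $\pi$ cannot be lowered. The double well $U(x)=|x|^4-|x|^2$ has the concave profile $\kappa(r)=2r-r^3$ in every dimension, because
\[
 (|x|^2x-|y|^2y)\cdot(x-y)\ge\tfrac12(|x|^2+|y|^2)|x-y|^2\ge\tfrac14|x-y|^4.
\]
Its extremal drift below is the double well with $d=1$. The sum of an $m$-strongly convex $C^1$ function and a $G$-Lipschitz $C^1$ function has the concave profile $2G-mr$, although it need not satisfy Assumption \ref{ass:far}.
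\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(1) Let $b(x)=\frac12\operatorname{sgn}(x)\kappa(2|x|)$ with $b(0)=0$. This is the drift of the potential $U(x)=-V(2|x|)$. If $x\ge0\ge y$, then concavity and $\kappa(0)\ge0$ give
\[
 b(x)-b(y)\le\tfrac12\big(\kappa(2x)+\kappa(2|y|)\big)\le\kappa(x-y).
\]
If $x>y>0$, they give
\[
 b(x)-b(y)\le\tfrac12\big(\kappa(2x-2y)-\kappa(0)\big)\le\tfrac12\big(\kappa(2x-2y)+\kappa(0)\big)\le\kappa(x-y).
\]
Since $b$ is odd, Assumption \ref{ass:profile} holds.

If $X_0=r/2$, then $2X$ has the law of $\rho$ until it hits $0$. After that time its law is symmetric. So $f=\mathbf 1_{(0,\infty)}$ satisfies $P_Tf(\pm r/2)=(1\pm S)/2$, where $S=S(T,r)$. This is equality in \eqref{eq:gauss}. Applying the data processing inequality to $f$, we get
\begin{align*}
 \cR_q(\delta_{r/2}P_T\,\|\,\delta_{-r/2}P_T)
 &\ge\frac1{q-1}\log\frac{(1+S)^q(1-S)^{1-q}+(1-S)^q(1+S)^{1-q}}2\\
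 &=2qS^2+o(S^2)\qquad(r\to0).
\end{align*}
For $q=1$ the lower bound is $S\log\frac{1+S}{1-S}$, which has the same expansion. Since $S/r\to\theta(T)$, this proves the lower bound in \eqref{eq:twosided}. The upper bound is \eqref{eq:renyi-profile}, and the limit follows from Lemma \ref{lem:spectral}.

(2) The drift $b(x)=-mx$ shows that $\lambda'\le m$. If $LR^2<8$, then $m\le3e\lambda$ and we are done.

Suppose that $LR^2\ge8$. For $n\ge m$, let $\kappa^n(r)=\min\{Lr,\,-mR-n(r-R)\}$. This profile is concave, vanishes at $0$, and is at most $\kappa_R$. Its drift in (1) is therefore continuous and satisfies Assumption \ref{ass:far}. By the lower bound in (1), Lemma \ref{lem:spectral} and Proposition \ref{prop:theta}, $\lambda'\le\lambda_{\kappa^n}$.

We have $\kappa^n(r)=Lr$ on an interval that increases to $[0,R)$. The function $\zeta(r)=\min\{\sqrt L\,r,1\}$ is admissible in \eqref{eq:rayleigh} by approximation. Hence
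\[
 \lambda'\le\frac{4\sqrt L\,e^{1/8}}{\int_{1/\sqrt L}^Re^{Lr^2/8}\,dr}
 \le\frac{e^{1/8}L^{3/2}R}{e^{LR^2/8}-e^{1/8}}\le2L^{3/2}Re^{-LR^2/8}\le6\sqrt{2\pi}\,\frac Lm\,\lambda,
\]
where the second inequality comes from inserting the factor $r/R\le1$ in the integral. Finally, $6\sqrt{2\pi}<16$.
\end{proof}

\subsection{Uniform Harnack inequalities}

The usual duality turns Theorem \ref{thm:renyi} into Harnack inequalities whose exponents decay exponentially in time.

\begin{theorem}
Under Assumption \ref{ass:far}, for every bounded Borel $f>0$, all $p>1$, $T>0$ and $x,y\in\R^d$,
\begin{align*}
 P_T\log f(x)&\le\log P_Tf(y)+\tfrac12\alpha(T)^2|x-y|^2,\\
 (P_Tf(x))^p&\le P_T(f^p)(y)\exp\Big(\frac{p\,\alpha(T)^2|x-y|^2}{2(p-1)}\Big).
\end{align*}
Under Assumption \ref{ass:profile}, the same holds with $2\pi\theta(T)^2$ in place of $\alpha(T)^2$.
\end{theorem}

\begin{proof}
Write $\cR_q$ for $\cR_q(\delta_xP_T\,\|\,\delta_yP_T)$. The entropy inequality gives $P_T\log f(x)\le\log P_Tf(y)+\cR_1$. H\"older's inequality gives $(P_Tf(x))^p\le P_T(f^p)(y)\,e^{\cR_q}$ for $q=p/(p-1)$. Now apply Theorem \ref{thm:renyi}.
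\end{proof}

\section{Wasserstein contraction of all orders}\label{sec:wass}

For $p\in[1,\infty]$, let $W_p(\mu,\mu')$ be the infimum of $\|X-Y\|_{L^p}$ over all couplings of $\mu$ and $\mu'$. For a closed set $A$, write $A_s=\{z:\operatorname{dist}(z,A)\le s\}$.

\begin{theorem}\label{thm:wass}
There is a universal constant $C_0\ge1$ with the following property. Under Assumption \ref{ass:far}, put $K=(L/m)^2e^{C_0(1+LR^2)}$. Then for all $T>0$, $x\in\R^d$, $s\ge0$ and closed $A\subset\R^d$,
\begin{equation}\label{eq:iso}
 \Phi^{-1}(P_T(x,A_s))\ge\Phi^{-1}(P_T(x,A))+\frac{\sqrt L}K\,s.
\end{equation}
Moreover, for all $p\in[1,\infty]$ and all probability measures $\mu,\mu'$,
\begin{equation}\label{eq:wass}
 W_p(\mu P_T,\mu'P_T)\le3Ke^{-\lambda T}\,W_p(\mu,\mu').
\end{equation}
\end{theorem}

\begin{remark}
A change of temperature only rescales $L$ and $m$, so \eqref{eq:wass} holds at every temperature. This does not conflict with the negative results for large $p$ in \cite{Mon26}, which concern synchronous coupling. Our coupling of the laws at time $T$ comes from Strassen's theorem.
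\end{remark}

By Theorem \ref{thm:gauss}, moving the starting point changes $\Phi^{-1}(P_T(\cdot,A))$ by an exponentially small amount. The Gaussian isoperimetric inequality \eqref{eq:iso} recovers this amount by a small enlargement of $A$. To prove \eqref{eq:iso}, we need a second two-point estimate, in which only part of the noise is reflected.

\begin{lemma}\label{lem:weighted}
Let $b$ be smooth and satisfy Assumption \ref{ass:far} with $L=1$ and $R\ge1$. Put
\[
 c=3R,\qquad H(r)=\frac{1-e^{-cr}}c,\qquad \gamma=me^{-6R^2}.
\]
Let $f$ be Lipschitz and $g$ continuous, both with values in a compact subset of $(0,\infty)$. Suppose that
\begin{equation}\label{eq:initial}
 \log f(x)-\log f(y)\le H(|x-y|)\sqrt{g(x)/f(x)}\qquad\text{whenever }|x-y|\le2R.
\end{equation}
Then $|\nabla P_tf|^2/P_tf\le e^{-2\gamma t}P_tg$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\sigma=cH(r)/2\in[0,\frac12]$ for $r\le R$, and $\sigma=0$ for $r>R$. We first check that
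\begin{equation}\label{eq:H}
 4\sigma H''+\kappa_RH'+\frac{4\sigma^2(H')^2}H\le-mrH'\le-\gamma H,\qquad0<r\le2R.
\end{equation}
The first inequality is an equality for $r>R$. For $r\le R$, the left side is at most $(r-c^2H)H'$, because $H''=-cH'$ and $H'\le1$. By concavity, $c^2H(r)\ge3(1-e^{-3R^2})r\ge2r$, and $m\le1$. The second inequality follows from $H\le r$ and $H'\ge e^{-6R^2}$.

Set $\phi=\log P_tf$ and $G=\sqrt{P_tg/P_tf}$. These functions solve
\begin{equation}\label{eq:phiG}
 (\partial_t-\cA)\phi=|\nabla\phi|^2,\qquad(\partial_t-\cA)G=2\nabla\phi\cdot\nabla G+\frac{|\nabla G|^2}G.
\end{equation}
Fix $T>0$. Synchronous coupling gives $|\nabla\phi|\le N:=e^T\operatorname{Lip}(f)/\inf f$ for $t\le T$. With $k=e^{-\gamma t}$ and $\eps,\delta>0$, consider
\[
 F=\phi(t,x)-\phi(t,y)-kH(r)G(t,x)-\eps(1+t)-\delta(\chi(x)+\chi(y))
\]
on $[0,T]\times\{r\le2R\}$. If $F$ is positive somewhere, it attains a positive maximum. At that point $r>0$, and $t>0$ by \eqref{eq:initial}.

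The domain is invariant under translating $x$ and $y$ together, so $(\nabla_x+\nabla_y)F=0$ at the maximum. That is,
\[
 \nabla\phi(x)-\nabla\phi(y)=kH\nabla G(x)+\delta(\nabla\chi(x)+\nabla\chi(y)).
\]
Since $|u|^2-|v|^2\le2u\cdot(u-v)$ for any two vectors, we get
\begin{equation}\label{eq:first}
 |\nabla\phi(x)|^2-|\nabla\phi(y)|^2\le2kH\,\nabla\phi(x)\cdot\nabla G(x)+4N\delta.
\end{equation}

We also have $(\partial_t-\cA_\sigma)F\ge0$ at the maximum. This is clear if $r<2R$. If $r=2R$, then $\sigma=0$, and the second-order part of $\cA_0F$ is $\sum_i(\partial_{x_i}+\partial_{y_i})^2F\le0$. In that case $\nabla_xF=-\nabla_yF$ is a nonnegative multiple of $\be$. Since $\be\cdot(b(x)-b(y))\le0$, the first-order part of $\cA_0F$ is nonpositive as well.

Now use \eqref{eq:product}, \eqref{eq:phiG} and \eqref{eq:first}. The terms in $\nabla\phi\cdot\nabla G$ cancel, and we are left with
\begin{align*}
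 0&\le kG\big(\gamma H+4\sigma H''+\kappa_RH'\big)+k\Big(4\sigma H'\,\be\cdot\nabla G-H\frac{|\nabla G|^2}G\Big)+(4N+2C_\chi)\delta-\eps\\
 &\le kG\Big(\gamma H+4\sigma H''+\kappa_RH'+\frac{4\sigma^2(H')^2}H\Big)+(4N+2C_\chi)\delta-\eps.
\end{align*}
By \eqref{eq:H}, this is impossible for small $\delta$. So $F\le0$. Letting $\delta\to0$, then $\eps\to0$, and then $y\to x$ gives $|\nabla\phi|\le e^{-\gamma t}G$, which is the claim.
\end{proof}

The proof below follows the semigroup approach to isoperimetry of \cite{BL}, with Lemma \ref{lem:weighted} in place of positive curvature.

\begin{proof}[Proof of Theorem \ref{thm:wass}]
We first prove \eqref{eq:iso}. By Lemma \ref{lem:smooth}, we may take $b$ smooth. The process $\sqrt L\,X_{t/L}$ satisfies Assumption \ref{ass:far} with parameters $(1,m/L,\sqrt L\,R)$, and the assumption is preserved when $R$ is increased. So in Steps 1--3 we assume $L=1$ and $R\ge1$. The letter $C$ denotes universal constants.

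Let $I=\varphi\circ\Phi^{-1}$, so that $I''=-1/I$ and $I(u)=I(1-u)$. If $f$ is bounded and Lipschitz, and $\psi$ is $C^2$ on a closed interval containing its range, then It\^o's formula gives
\begin{equation}\label{eq:ito}
 P_T\psi(f)-\psi(P_Tf)=\int_0^TP_{T-t}\big[\psi''(P_tf)|\nabla P_tf|^2\big]\,dt.
\end{equation}
Let $f_0$ be Lipschitz with values in a compact subset of $(0,1)$.

\emph{Step 1: short times.} Theorem \ref{thm:gauss} and \eqref{eq:linear} give $|\nabla P_tf_0|\le(1-e^{-2t})^{-1/2}I(P_tf_0)$. Synchronous coupling gives $|\nabla P_tf_0|\le e^tP_t|\nabla f_0|$. We multiply these bounds and use \eqref{eq:ito} with $\psi=-I$:
\begin{equation}\label{eq:short}
 I(P_Tf_0)\le P_TI(f_0)+\sqrt{e^{2T}-1}\,P_T|\nabla f_0|\le3P_T\big(I(f_0)+|\nabla f_0|\big),\qquad T\le1.
\end{equation}

\emph{Step 2: long times.} Write $f=P_1f_0=\Phi(w)$. The function $w$ is bounded, and it is $2$-Lipschitz by Theorem \ref{thm:gauss}. The function $\ell=\varphi/\Phi=(\log\Phi)'$ is decreasing. For $r=|x-y|\le2R$, concavity gives $r\le9R^2H(r)$, so
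\[
 \log f(x)-\log f(y)\le2r\,\ell(w(x)-4R)\le18R^2H(r)\,\ell(w(x)-4R).
\]
Thus \eqref{eq:initial} holds with $g=(18R^2)^2\,\ell(w-4R)^2f$. We claim that
\begin{equation}\label{eq:mills}
 g+f\log(1/f)\le e^{CR^2}(1+|w|)\varphi(w).
\end{equation}
Recall the Mills ratio bounds $C^{-1}(1+|z|)\le\ell(z)\le C(1+|z|)$ for $z\le0$. Where $w\le0$, they give
\[
 f\le\frac{C\varphi(w)}{1+|w|},\qquad \ell(w-4R)\le CR(1+|w|),\qquad \log(1/f)\le C(1+|w|)^2.
\]
Where $w\ge0$, we use $(w-4R)^2\ge w^2/2-16R^2$ to get
\[
 \ell(w-4R)^2\le\frac{\varphi(w-4R)^2}{\Phi(-4R)^2}\le e^{CR^2}\varphi(w),\qquad f\log(1/f)\le1-f\le C\varphi(w).
\]
This proves \eqref{eq:mills}.

Fix $t>0$ and $x$, and put $u=P_tf(x)$. By \eqref{eq:ito} with $\psi(v)=v\log v$ and Lemma \ref{lem:weighted}, $P_t(f\log f)(x)-u\log u\le P_tg(x)/(2\gamma)$. Together with \eqref{eq:mills}, this gives
\begin{equation}\label{eq:entropy}
 u\log(1/u)\le K_0\,P_t\big[(1+|w|)\varphi(w)\big](x),\qquad K_0=e^{CR^2}/m\ge1.
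\end{equation}

Suppose that $u\le\frac12$, and let $z=2\sqrt{\log(4K_0/u)}$. Since $(1+|w|)\varphi(w)\le e^{-w^2/4}$, separating the cases $|w|\le z$ and $|w|>z$ gives
\[
 (1+|w|)\varphi(w)\le(1+z)I(f)+\frac u{4K_0}.
\]
As $u/4\le\frac12u\log(1/u)$, we obtain from \eqref{eq:entropy} that $u\log(1/u)\le2K_0(1+z)P_tI(f)(x)$. Also $1+z\le CK_0\sqrt{\log(1/u)}$ and $I(u)\le Cu\sqrt{\log(1/u)}$. Therefore
\[
 I(P_tf(x))\le CK_0^2\,P_tI(f)(x).
\]
If $u>\frac12$, the same inequality follows by replacing $f_0$ with $1-f_0$. We now bound $I(f)=I(P_1f_0)$ by \eqref{eq:short}. For $C_0$ large enough, this gives
\begin{equation}\label{eq:bobkov}
 I(P_Tf_0)\le K\,P_T\big(I(f_0)+|\nabla f_0|\big)
\end{equation}
for $T=t+1>1$. By \eqref{eq:short}, it also holds for $T\le1$. Applying it to $\eps+(1-2\eps)f_0$ and letting $\eps\to0$ extends it to all Lipschitz $f_0$ with values in $[0,1]$.

\emph{Step 3: isoperimetry.} Let $v(s)=P_T(x,A_s)$ and $f_0=(1-\operatorname{dist}(\cdot,A_s)/\eta)_+$. Since $P_T(x,\cdot)$ has a density, the right side of \eqref{eq:bobkov} at $x$ is at most $K(1+1/\eta)(v(s+\eta)-v(s))$. The left side tends to $I(v(s))$ as $\eta\to0$. So $v'\ge I(v)/K$ wherever $v$ is differentiable. If $0<v(0)\le v(s)<1$, then $\Phi^{-1}\circ v$ is nondecreasing on $[0,s]$ and has derivative at least $1/K$ almost everywhere. This gives \eqref{eq:iso}. The cases $v(0)=0$ and $v(s)=1$ are trivial.

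\emph{Step 4: contraction.} We return to the original parameters. Put $s=3Ke^{-\lambda T}|x-y|$. We claim that
\begin{equation}\label{eq:strassen}
 P_T(x,A)\le P_T(y,A_s)\qquad\text{for every closed set }A.
\end{equation}
If $T\ge1/L$, then $\alpha(T)\le3\sqrt L\,e^{-\lambda T}$. So \eqref{eq:iso} and Theorem \ref{thm:gauss} give
\[
 \Phi^{-1}(P_T(y,A_s))\ge\Phi^{-1}(P_T(y,A))+\alpha(T)|x-y|\ge\Phi^{-1}(P_T(x,A)).
\]
If $T\le1/L$, then $e^{LT}|x-y|\le s$. In this case \eqref{eq:strassen} follows from synchronous coupling for smooth $b$, and from Lemma \ref{lem:smooth} in general.

Strassen's theorem \cite{Strassen} states that two probability measures with $\mu_1(A)\le\mu_2(A_s)$ for all closed $A$ have a coupling with $|X-Y|\le s$ almost surely. Hence $W_\infty(\delta_xP_T,\delta_yP_T)\le3Ke^{-\lambda T}|x-y|$. For $p<\infty$, \eqref{eq:wass} follows from the joint convexity of $W_p^p$, by integrating against a coupling of $\mu$ and $\mu'$. The case $p=\infty$ follows by letting $p\to\infty$.
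\end{proof}

\section{Conclusion and Outlook}\label{sec:end}

Dissipativity at large distances gives reverse transportation inequalities, Harnack inequalities and Wasserstein contraction of the same form as in the strongly convex case, with dimension-free constants. The following questions are not settled here.

\paragraph{Remaining constants.}
For concave profiles, Theorem \ref{thm:sharp} leaves only the factor $\pi/2$. The function $\kappa_R$ is not concave. For the class in Assumption \ref{ass:far}, we have determined the dependence of the best rate on $R$, including the exponent $LR^2/8$, but a factor of order $L/m$ remains. We have not optimized the prefactor $K$ in Theorem \ref{thm:wass}.

\paragraph{Extension to underdamped Langevin dynamics.}
The nonlinear term in \eqref{eq:w} is controlled because the barrier depends only on the difference of the two points. The same cancellation is available for kinetic equations. With a suitable barrier in phase space, it may give a quadratic R\'enyi version of the bound in \cite{HN}.

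\appendix
\section{Gaussian comparison and R\'enyi divergence}

The following lemma is a case of Blackwell's comparison of experiments \cite{Blackwell}; see also \cite{DRS}. We include a short proof.

\begin{lemma}\label{lem:blackwell}
Let $a\ge0$, and let $\mu,\mu'$ be probability measures with $\mu(A)\le\Phi(\Phi^{-1}(\mu'(A))+a)$ for all Borel sets $A$. Then $\mu\ll\mu'$, and $\cR_q(\mu\,\|\,\mu')\le qa^2/2$ for all $q>0$.
\end{lemma}

\begin{proof}
Absolute continuity is immediate. Let $Z=d\mu/d\mu'$, and let $\Lambda=e^{a\xi-a^2/2}$ with $\xi$ standard normal. For $s>0$, put $A=\{Z>s\}$ and $z=\Phi^{-1}(\mu'(A))$. Then
\[
 \int(Z-s)_+\,d\mu'=\mu(A)-s\mu'(A)\le\Phi(z+a)-s\Phi(z)=\mathbb E\big[(\Lambda-s)\mathbf 1_{\{\xi>-z\}}\big]\le\mathbb E(\Lambda-s)_+.
\]
Both $Z$ and $\Lambda$ have mean one, so also $\int(s-Z)_+\,d\mu'\le\mathbb E(s-\Lambda)_+$. A convex function $\psi\in C[0,\infty)\cap C^2(0,\infty)$ can be written as
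\[
 \psi(v)=\psi(1)+\psi'(1)(v-1)+\int_0^1(s-v)_+\psi''(s)\,ds+\int_1^\infty(v-s)_+\psi''(s)\,ds.
\]
Hence $\int\psi(Z)\,d\mu'\le\mathbb E\psi(\Lambda)$. Take $\psi(v)=v^q$ for $q>1$, $\psi(v)=v\log v$ for $q=1$, and $\psi(v)=-v^q$ for $q<1$. The claim follows from $\mathbb E\Lambda^q=e^{q(q-1)a^2/2}$ and $\mathbb E[\Lambda\log\Lambda]=a^2/2$.
\end{proof}

\end{document}
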